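\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Sdet}{S\langle\det\rangle}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Tot}{Tot}

\title{The determinant sphere by reduction modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barthel, Beaudry, Goerss, and Stojanoska define the determinant sphere
$\Sdet$ as the homotopy fixed points of Morava $E$-theory twisted by the Tate
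sphere $S(1)$, and prove that $\E\wedge\Sdet$ and $\E\wedge S(1)$ are
equivariantly equivalent. We give a short proof at all primes and heights.
Modulo $p$, the Tate sphere is built from two permutation representations, so
the theorem follows by exactness from the untwisted theorem of Devinatz and
Hopkins for two open subgroups.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a height $n\geq 1$. Write $\K$ for Morava $K$-theory,
$\E$ for the Lubin--Tate spectrum of the Honda formal group over
$\mathbb{F}_{p^n}$, and $\G$ for the extended Morava stabilizer group. The
\emph{Morava module} of a spectrum $X$ is the $\E_*$-module
$\E_*X=\pi_*L_\K(\E\wedge X)$, together with the action of $\G$ coming from
$\E$.

Twisting $\E_*$ by the surjection $\det\colon\G\to\Z_p^\times$ gives a Morava
module $\E_*\langle\det\rangle$. Up to a shift, it measures the difference
between Spanier--Whitehead and Gross--Hopkins duality \cite{HG,St}, and so one
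wants a preferred spectrum realizing it. Barthel, Beaudry, Goerss, and
Stojanoska \cite{BBGS} obtain one by carrying out a suggestion of Hopkins.
They let $\G$ act through the determinant on a $p$-complete sphere $S(1)$, the
\emph{Tate sphere}, and form the continuous homotopy fixed points
\[
\Sdet=(\E\wedge S(1))^{h\G}.
\]
The inclusion of fixed points extends to an $\E$-linear map
$f\colon\E\wedge\Sdet\to\E\wedge S(1)$. In this note we give a new proof of
their main result \cite[Thm.~3.10]{BBGS}.

\begin{mainthm}
Let $\G$ act on $\E\wedge\Sdet$ through the first factor and on
$\E\wedge S(1)$ diagonally. Then $f$ is a $\G$-equivariant equivalence, and
$\pi_*f$ is an isomorphism of Morava modules
$\E_*\Sdet\cong\E_*\langle\det\rangle$.
\end{mainthm}

The difficulty is that $\Sdet$ is a totalization, and smashing with $\E$ need
not preserve totalizations. In \cite{BBGS} this is overcome by starting from
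the theorem of Devinatz and Hopkins \cite{DH} and running its proof again with
twisted coefficients. A finite complex of J.~Smith gives a horizontal
vanishing line, the vanishing line lets $\E$ pass inside the totalization, and
a homotopy fixed point spectral sequence computes the result. A later route is
through Galois descent. Mathew \cite[Prop.~10.10]{Ma} deduces from the
Hopkins--Ravenel theorem that descent along $L_\K S^0\to\E$ is effective, and
Mor \cite{Mor} and Clausen \cite[Thm.~12.17]{Cl} express this in terms of
continuous actions. That route obtains the theorem from an equivalence of
categories which asserts the same thing for all twists at once.

We show that no convergence or descent theorem with twisted coefficients is
needed. Let $q=p$ if $p$ is odd and $q=4$ if $p=2$. Then $\Z_p^\times$ is
topologically generated by its torsion subgroup $\mu$ and the element $1+q$.
But $q$ is also the order of the identity map of the Moore spectrum $S/p$, so
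$1+q$ acts trivially on $S(1)/p$. What remains is an action of $\mu$, which is
built from the permutation representations $S^0$ and $\mu_+$. For these two,
the analogue of $f$ is an equivalence by Devinatz and Hopkins. Hence $f$ is an
equivalence modulo $p$, and so it is an equivalence.

The one substantial result we cite is thus Theorem~\ref{thm:DH}, the untwisted
Devinatz--Hopkins theorem. It is also assumed in \cite[Thm.~2.12]{BBGS}, there
for all closed subgroups. Its proof relies on nilpotence, but we use only its
statement, and only for $\G$ and one open subgroup of index $|\mu|$. We keep
the definitions of \cite{BBGS} and use none of the results proved there.

That the determinant nearly disappears modulo $p$ is a familiar idea. Goerss
and Hopkins \cite{GHo}, who record a remark of Henn to this effect, use it for
Morava modules at large primes, as does Behrens \cite[Prop.~8.10]{Be}. Closest
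to our argument is that of Goerss and Henn \cite[Prop.~6.1]{GHe}, who use it
at $n=2$ and $p=3$ to analyze a fiber sequence model of $\Sdet$ smashed with a
spectrum whose identity has order $3$. Trivializing an action of $\Z$ by
smashing with a finite complex is also a theme of \cite{BHLS}. Our
contribution is to apply this idea to the Tate sphere itself, before taking
fixed points, and to observe that it then proves the theorem.

We end with conventions. We work in $\infty$-categories, and a $G$-spectrum is
a functor from $BG$ to spectra. Colimits of $\K$-local spectra, and smash
products with a $\K$-local factor, are $\K$-localized. We write
$X/p=X\wedge S/p$, with groups acting trivially on $S/p$. A spectrum $A$ is
$p$-complete when the limit of
$A\xleftarrow{p}A\xleftarrow{p}\cdots$ vanishes, and in that case
$A/p\simeq0$ implies $A\simeq0$. All $\K$-local spectra are $p$-complete.

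\section{Actions of finite level and their homotopy fixed points}

This section recalls the definition of continuous homotopy fixed points and
states the result we take from \cite{DH}. For each open normal subgroup
$U\subseteq\G$, Devinatz and Hopkins construct a $\K$-local commutative ring
spectrum $\E^{hU}$ with an action of $\G/U$. These form a $\G$-equivariant
diagram of commutative ring spectra with $\colim_U\E^{hU}\simeq\E$.

If $Q$ is a finite group, a $Q$-spectrum $A$ has a standard cosimplicial
resolution $A\to F(Q_+^{\bullet+1},A)$ by coinduced $Q$-spectra. After
forgetting the action, it is split by evaluation at the identity. Its
levelwise homotopy fixed points form the cobar construction
$F(Q_+^{\bullet},A)$. All of this is natural in $Q$ and $A$.

\begin{defn}\label{def:level}
A \emph{$\G$-spectrum of finite level} is a spectrum $Y$ with an action of
$\G/V$ for some open normal subgroup $V$, which we are free to shrink. Using
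the diagonal action on $\E^{hU}\wedge Y$, set
\begin{align*}
R^\bullet(Y)&=\colim_{U\subseteq V}
   F\big((\G/U)_+^{\bullet+1},\E^{hU}\wedge Y\big),\\
W^\bullet(Y)&=\colim_{U\subseteq V}
   F\big((\G/U)_+^{\bullet},\E^{hU}\wedge Y\big),
\end{align*}
and define $(\E\wedge Y)^{h\G}=\Tot W^\bullet(Y)$.
\end{defn}

These functors are exact, and $W^0(Y)=\E\wedge Y$. The action on $Y$ enters
only through the cosimplicial structure, so each term $W^s(Y)$ is an exact
functor of the \emph{underlying spectrum} of $Y$.

In the notation of \cite{BBGS}, $W^s(Y)$ is $F_c(\G^s_+,\E\wedge Y)$; there
the $\K$-localization of the colimit is written out as a limit over
generalized Moore spectra \cite[Prop.~7.10]{HS}. The augmented cosimplicial
spectrum $\E\wedge Y\to R^\bullet(Y)$ is what is meant there by the continuous
action on $\E\wedge Y$.

The splittings give $\Tot R^\bullet(Y)\simeq\E\wedge Y$. Totalizing the
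inclusion of fixed points $W^\bullet(Y)\to R^\bullet(Y)$ therefore gives a map
$\iota\colon(\E\wedge Y)^{h\G}\to\E\wedge Y$, equivariant for the trivial
action on its source. With $m$ the multiplication of $\E$, we obtain a natural
map
\begin{equation}\label{eq:fY}
f_Y\colon\E\wedge(\E\wedge Y)^{h\G}\xrightarrow{1\wedge\iota}
\E\wedge\E\wedge Y\xrightarrow{m\wedge1}\E\wedge Y.
\end{equation}
Since $\G$ acts on $\E$ by ring maps, $f_Y$ is equivariant for the action on
the first factor of the source and the diagonal action on the target. It also
respects the continuous structures, since it extends to the map of resolutions
\[
R^\bullet(S^0)\wedge(\E\wedge Y)^{h\G}\longrightarrow
R^\bullet(S^0)\wedge R^\bullet(Y)\longrightarrow R^\bullet(Y).
\]

Now take $Y=\G/V_+\simeq F(\G/V_+,S^0)$. The term $U=V$ in the colimit
defining $W^\bullet(Y)$ totalizes to
$F(\G/V_+,\E^{hV})^{h(\G/V)}\simeq\E^{hV}$. This gives a map
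\[
\lambda\colon\E^{hV}\longrightarrow(\E\wedge\G/V_+)^{h\G},
\]
whose target is the cobar model for the continuous homotopy fixed points of
$V$ acting on $\E$.

\begin{thm}[Devinatz--Hopkins]\label{thm:DH}
Let $V\subseteq\G$ be an open normal subgroup.
\begin{enumerate}
\item The map $\lambda$ is an equivalence.
\item The map $\E\wedge\E^{hV}\to F(\G/V_+,\E)$ with components
$m\circ(1\wedge g)$, for $g\in\G/V$, is an equivalence.
\end{enumerate}
\end{thm}

The source is \cite[Thm.~1]{DH}; see \cite[Thm.~8.2.1]{BD} for the comparison
in (1) and \cite[Thm.~5.4.4]{Ro} for (2). Since $f_Y\circ(1\wedge\lambda)$ is
the map in (2), we have the following restatement.

\begin{cor}\label{cor:perm}
The map $f_Y$ is an equivalence for $Y=\G/V_+$. \qed
\end{cor}

\section{The Tate sphere modulo $p$ and the determinant sphere}

We first recall the Tate sphere from \cite[\S3]{BBGS}. Write
$\Z_p^\times=(1+q\Z_p)\times\mu$, so that $\mu$ has order $p-1$ for odd $p$
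and $\mu=\{\pm1\}$ for $p=2$. Let $C$ be the infinite cyclic group generated
by $\tau=1+q$, and let $G=C\times\mu$, a dense subgroup of $\Z_p^\times$ which
we regard as discrete.

Because $BC$ is a circle, a $C$-spectrum is determined up to equivalence by a
spectrum and the homotopy class of one self-equivalence. Let $P$ be the
$p$-complete sphere $S^0_p$ with $\tau$ acting by degree $1+q$.

Let $T$ be $S^0_p$ with the following action of $\mu$. If $p=2$, it is the
completion of $S^{\sigma-1}$, where $\sigma$ is the sign representation. If
$p$ is odd, it is classified by the map $B\mu\to B\mathrm{haut}(S_p^0)$
inducing the inclusion $\mu\subseteq\Z_p^\times$ on $\pi_1$. This map exists
and is unique up to homotopy because the higher homotopy groups of its target
are $p$-groups.

Regard $P$ and $T$ as $G$-spectra through the two projections. The \emph{Tate
sphere} is the $G$-spectrum
\[
S(1)=(P\wedge T)^{\wedge}_p.
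\]
The group $G$ acts on $\pi_0S(1)=\Z_p$ by multiplication. The next lemma is
the key step.

\begin{lem}\label{lem:modp}
There is an equivalence of $G$-spectra $S(1)/p\simeq T/p$. In particular, $C$
acts trivially on $S(1)/p$. Moreover, $S(1)/p$ lies in the thick subcategory
of $G$-spectra generated by $S^0$ and $\mu_+$.
\end{lem}

\begin{proof}
The identity of $S/p$ has order $q$. Hence $\tau$ acts on $P/p\simeq S/p$ by a
map homotopic to the identity, and $P/p$ is equivalent as a $C$-spectrum to
$S/p$ with the trivial action. Smashing with $T$ gives $S(1)/p\simeq T/p$.

If $p=2$, the cofiber sequence $\mu_+\to S^0\to S^\sigma$ gives a fiber
sequence
\[
T/2\longrightarrow\mu_+\wedge S/2\longrightarrow S/2.
\]
If $p$ is odd, the diagonal and fold maps
\[
T/p\longrightarrow F(\mu_+,T/p)\simeq\mu_+\wedge T/p\longrightarrow T/p
\]
are equivariant. Their composite is multiplication by $p-1$ on the underlying
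spectrum, hence an equivalence. So $T/p$ is a retract of $\mu_+\wedge T/p$,
which is equivalent to $\mu_+\wedge S/p$ by shearing.
\end{proof}

We now pass from $G$ to $\G$. For $k\geq0$, let $C_k\subseteq C$ be generated
by $\tau^{p^k}$. Since $\tau^{p^k}-1$ is $qp^k$ times a $p$-adic unit, we have
$G/C_k\cong(\Z/qp^k)^\times$. For any $G$-spectrum $X$, the homotopy orbit
spectrum
\[
X_k=X_{hC_k}
\]
has an action of $G/C_k$. Through the determinant, the $X_k$ thus form a tower
of $\G$-spectra of finite level, and this tower is an exact functor of $X$.

\begin{lem}\label{lem:tower}
Let $X$ be a $G$-spectrum such that $C$ acts trivially on $X/p$, and let $H$
be an exact functor from spectra to $p$-complete spectra. Then
$H(X)\to\lim_kH(X_k)$ is an equivalence.
\end{lem}

\begin{proof}
Both sides are $p$-complete and exact in the $C$-spectrum $X$. We may
therefore replace $X$ by $X/p$ and assume that $C$ acts trivially. Then
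$X_k=X\wedge(BC_k)_+$, and the cofiber of $X\to X_k$ is
$X\wedge BC_k\simeq\Sigma X$. The map of circles $BC_{k+1}\to BC_k$ has degree
$p$. So the cofiber of the map in question is the limit of $H(\Sigma X)$ along
multiplication by $p$, which vanishes.
\end{proof}

By Lemma~\ref{lem:modp}, this applies to $X=S(1)$. Here $S(1)_k$ is the
cofiber of $\tau^{p^k}-1$ on $S_p^0$, so it is the Moore spectrum $S/qp^k$,
with $(\Z/qp^k)^\times$ acting on $\pi_0$ by multiplication. Taking $H$ to be
$p$-completion gives $S(1)\simeq\lim_kS(1)_k$. This defines the action of $\G$
on $S(1)$, and $\pi_0S(1)=\Z_p\langle\det\rangle$. Taking $H=\E\wedge-$ gives
an $\E$-linear equivalence
\begin{equation}\label{eq:ES}
\E\wedge S(1)\simeq\lim_k\,\E\wedge S(1)_k,
\end{equation}
equivariant for the diagonal actions. The continuous structure on
$\E\wedge S(1)$ is the resolution $\lim_kR^\bullet(S(1)_k)$, whose terms are
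$F_c(\G_+^{s+1},\E\wedge S(1))$ by the lemma with $H=W^{s+1}$. This is the
structure used in \cite{BBGS}. As limits commute with $\Tot$, the definition
of $\Sdet$ given there is the following one.

\begin{defn}\label{def:det}
For a $G$-spectrum $X$, let $\Phi(X)=\lim_k(\E\wedge X_k)^{h\G}$, and let
\[
\hat f_X\colon\E\wedge\Phi(X)\longrightarrow\lim_k\,\E\wedge X_k
\]
be the map induced by the maps $f_{X_k}$ of \eqref{eq:fY}. The
\emph{determinant sphere} is
\[
\Sdet=(\E\wedge S(1))^{h\G}=\Phi(S(1)).
\]
\end{defn}

Under \eqref{eq:ES}, the map $\hat f_{S(1)}$ is the $\E$-linear extension $f$
of the inclusion of fixed points $\Sdet\to\E\wedge S(1)$.

\begin{thm}\label{thm:main}
Let $\G$ act on $\E\wedge\Sdet$ through the first factor and on
$\E\wedge S(1)$ diagonally. Then $f$ is a $\G$-equivariant equivalence, and
$\pi_*f$ is an isomorphism of Morava modules
$\E_*\Sdet\cong\E_*\langle\det\rangle$.
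\end{thm}

\begin{proof}
The map $f$ is equivariant, and respects the continuous structures, because
the maps $f_Y$ do so naturally in $Y$. Let $N(X)$ be the cofiber of
$\hat f_X$. Then $N$ is an exact functor from $G$-spectra to $\K$-local
spectra, and we must show that $N(S(1))\simeq0$.

First let $X$ be $S^0$ or $\mu_+$. The action of $G$ on $X$ factors through
$G/C_0=\mu$, so $X$ is itself a $\G$-spectrum of finite level. It is $\G/V_+$,
where $V$ is $\G$ or $\det^{-1}(1+q\Z_p)$, respectively. The projections
$X_k=X_{hC_k}\to X$ are $G/C_k$-equivariant and form a map to the constant
tower. They are left inverse to the maps $X\to X_k$, so Lemma~\ref{lem:tower}
with $H=W^s$ shows that
\[
\lim_kW^\bullet(X_k)\longrightarrow W^\bullet(X)
\]
is an equivalence in each degree $s$. Hence the vertical maps in the
commutative square
\[
\xymatrix@C=36pt{
\E\wedge\Phi(X)\ar[r]^-{\hat f_X}\ar[d]&\lim_k\E\wedge X_k\ar[d]\\
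\E\wedge(\E\wedge X)^{h\G}\ar[r]^-{f_X}&\E\wedge X
}
\]
are equivalences. So is $f_X$, by Corollary~\ref{cor:perm}. Thus $N$ vanishes
on $S^0$ and $\mu_+$.

The kernel of $N$ is a thick subcategory, so Lemma~\ref{lem:modp} gives
\[
N(S(1))/p\simeq N(S(1)/p)\simeq0.
\]
Since $N(S(1))$ is $p$-complete, it vanishes, and $f$ is an equivalence.

Finally, $\pi_*f$ is $\E_*$-linear and $\G$-equivariant. Its target is
identified by the product map
\[
\E_*\langle\det\rangle=\E_*\otimes_{\Z_p}\pi_0S(1)\longrightarrow
\pi_*(\E\wedge S(1)),
\]
which is equivariant by naturality and bijective because the underlying
spectrum of $S(1)$ is $S^0_p$.
\end{proof}

\begin{rem}
As in \cite{BBGS}, the determinant may be replaced by any continuous character
$\phi\colon\G\to\Z_p^\times$. The only change is that the $\G$-set $\mu$ may
now be a union of several copies of $\G/V$, where $V=\phi^{-1}(1+q\Z_p)$.
\end{rem}

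\section{Decomposing the determinant sphere modulo $p$}

The proof also describes $\Sdet/p$ in terms of the single open subgroup
$V=\det^{-1}(1+q\Z_p)$. For $n=2$ and $p=3$, compare \cite[\S6]{GHe}.

\begin{prop}
If $p$ is odd, then $\Sdet/p$ is a retract of $\E^{hV}/p$. If $p=2$, there is
a fiber sequence
\[
\Sdet/2\longrightarrow\E^{hV}/2\longrightarrow\E^{h\G}/2.
\]
\end{prop}

\begin{proof}
The proof of Theorem~\ref{thm:main}, together with Theorem~\ref{thm:DH}(1),
gives $\Phi(S^0)\simeq\E^{h\G}$ and $\Phi(\mu_+)\simeq\E^{hV}$. Apply the
exact functor $\Phi$ to the retraction and the fiber sequence in the proof of
Lemma~\ref{lem:modp}.
\end{proof}

\end{document}
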